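\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{bthm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathbf{B}}
\def\P{\mathbb{P}}
\def\O{\mathcal{O}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\rk}{rank}

\begin{document}

\title[A short proof of a connectedness theorem]{A short proof of a connectedness theorem for some degeneracy loci}
\author{Claude}
\date{Autonomous unpublished manuscript}

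\begin{abstract}
Let $\E$ be a globally generated bundle of rank $r$ on a smooth projective variety $X$. Buttinelli, Lopez and Vacca related the connectedness of the degeneracy loci of morphisms $\O_X^{\oplus (r+1-k)} \to \E$ to the vanishing of $c_{k+1}(\E)$, for $k \le 2$ and in part for $k=3$. We give a short proof of their theorem, valid for every $k$, by taking linear sections of the variety of sections of $\E$ that have a zero.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Fulton and Lazarsfeld \cite{fl}, the degeneracy loci of positive expected dimension of a morphism of vector bundles $E \to F$ on an irreducible projective variety are connected as soon as $E^* \otimes F$ is ample. This fails if $E^* \otimes F$ is merely globally generated, and one would like to know exactly when.

Buttinelli, Lopez and Vacca \cite{blv} studied this question for the loci
$$D_{r-k}(\varphi)=\{x \in X : \rk \varphi(x) \le r-k\}, \qquad \varphi : \O_X^{\oplus (r+1-k)} \to \E,$$
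where $\E$ is globally generated of rank $r$. Let us call $\varphi$ \emph{admissible} if the scheme $D_{r-k}(\varphi)$ is reduced of pure codimension $k$. The purpose of this note is to give a simple proof of their main theorem, in the following stronger form.

\begin{bthm}
\label{main}
Let $\E$ be a globally generated bundle of rank $r$ on a smooth irreducible complex projective variety $X$ of dimension $n$, and set $s=h^0(\E^*)$. Let $k \ge 1$ be any integer with $c_k(\E) \ne 0$. Then $r \ge k+s$. Among the conditions
\begin{itemize}
\item[(i)] $c_{k+1}(\E)=0$,
\item[(ii)] for every admissible $\varphi$, the number of connected (or irreducible) components of $D_{r-k}(\varphi)$ is at least $r+1-k-s$,
\item[(iii)] for every admissible $\varphi$, $D_{r-k}(\varphi)$ is disconnected,
\end{itemize}
the implications {\rm (iii)} $\Rightarrow$ {\rm (i)} $\Rightarrow$ {\rm (ii)} always hold, and all three are equivalent when $r \ge k+s+1$.

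Furthermore, $D_{r-k}(\varphi)$ is connected in each of the following cases:
\begin{itemize}
\item[(iv)] $\B_+(\E) \ne X$, $k \le \min\{r-1,n-1\}$ and $\varphi$ is arbitrary.
\item[(v)] $\varphi$ is general and $D_{r-k}(\varphi)$ is singular.
\end{itemize}
\end{bthm}

In \cite[Thm.~1]{blv} this is proved for $k \le 2$, together with the implication (i) $\Rightarrow$ (ii) for $k=3$ and $H^1(\O_X)=0$. There, (i) $\Rightarrow$ (ii) is obtained from Eagon-Northcott and Koszul complexes and Kawamata-Viehweg vanishing, (iii) $\Rightarrow$ (i) from Bertini's theorem and a Riemann-Roch computation on a threefold section, (iv) from Seshadri constants and positivity of Chern classes of $\mathbb Q$-twisted nef bundles, and (v) from Porteous' formula for the next degeneracy locus.

Here all four statements are read off from one irreducible projective variety,
$$\Delta=\{[\sigma] \in \P(H^0(\E)) : \sigma \ \hbox{has a zero}\}.$$
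Its codimension is $r-k$ if $c_{k+1}(\E)=0$ and is smaller otherwise, while its linear span has codimension $s$. Now $r+1-k$ general sections span a general $\P^{r-k}$. If $c_{k+1}(\E) \ne 0$, this space cuts $\Delta$ in positive dimension and Bertini's theorem applies. If $c_{k+1}(\E)=0$, it cuts $\Delta$ in $\deg \Delta$ points, and the degeneracy locus is the disjoint union of the zero loci of the corresponding sections. The bound in (ii) is then the classical inequality
$$\deg \Delta \ge 1+\codim_{\langle \Delta \rangle} \Delta = r+1-k-s.$$
No resolution or vanishing theorem is needed, and there are no cases to distinguish according to $k$.

Some of the ingredients have appeared before. The variety $\Delta$ and its incidence correspondence are familiar from the theory of resultants, see \cite[Ch.~3]{gkz} and \cite[\S 4.3]{te}. The correspondence is also used, for $k=r$ and with a different aim, in \cite[Proof of Lemma 4.4]{blv2}. Connectedness when $c_{k+1}(\E) \ne 0$, hence (iii) $\Rightarrow$ (i), can be obtained for every $k$ by applying Debarre's Bertini theorem for Schubert varieties \cite[Thm.~8.1]{d} to the map from $X$ to the Grassmannian defined by $\E$. We do not use that theorem, but our proof of Proposition \ref{dich}(a) is the simplest instance of Debarre's method, and no novelty is claimed for it. What seems to be new is the use of the degree and of the tangent spaces of $\Delta$ to prove the remaining statements and, as a result, the validity of (i) $\Rightarrow$ (ii) for all $k$ and all $X$.

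Section \ref{prel} lists the textbook facts that we quote. The proof is in sections \ref{gen} and \ref{conn}, and section \ref{exa} shows that the statement is sharp.

\section{Notation}

The ground field is $\C$, and the following is in force up to the end of section \ref{conn}.

\begin{notation}
\hfill
\begin{itemize}
\item $X$, $n$, $\E$, $r$, $s$ and $k$ are as in Theorem \ref{main}. In particular $c_k(\E) \ne 0$, so that $\E$ is not trivial and $1 \le k \le \min\{r,n\}$.
\item $V=H^0(\E)$ and $Z(\sigma)$ is the zero locus of $\sigma \in V$.
\item $\P(-)$ denotes the space of one-dimensional \emph{subspaces} of a vector space or bundle.
\item $\langle Y \rangle$ is the linear span of a subset $Y$ of a projective space.
\item $\gamma(Y)$ is the number of connected components of a scheme $Y$.
\end{itemize}
\end{notation}

\section{Definitions and preliminary results}
\label{prel}

Degeneracy loci carry the scheme structure defined by minors. For the next definition see \cite{bkkmsu}.

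\begin{defi}
\label{b+def}
Fix an ample divisor $A$ on $X$. A point $x \in X$ lies outside the \emph{augmented base locus} $\B_+(\E)$ if $S^m((S^q\E)(-lA))$ is generated by global sections at $x$ for some integers $m,q,l>0$. One calls $\E$ \emph{V-big} when $\B_+(\E) \ne X$.
\end{defi}

Apart from generalities on dimension, flatness and semicontinuity, we rely on three classical facts. The first one is the usual description of Chern classes, see \cite[Lemma 5.2 and Thm.~5.3]{eh} and \cite[Thm.~14.4]{fu}.

\begin{lemma}
\label{chern}
Let $\F$ be a bundle of rank $r$ on a smooth irreducible variety $Y$, let $1 \le j \le r$ and let $\varphi : \O_Y^{\oplus (r+1-j)} \to \F$ be a morphism.
\begin{itemize}
\item[(i)] Each irreducible component of $D_{r-j}(\varphi)$ has codimension at most $j$.
\item[(ii)] If $Y$ is projective, $\F$ is globally generated and $\varphi$ is general, then $D_{r-j}(\varphi)$ is either empty or reduced of pure codimension $j$, and its class is $c_j(\F)$. Hence it is empty exactly when $c_j(\F)=0$.
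\end{itemize}
\end{lemma}

The second one is Bertini's theorem, see \cite[Thm.~III.10.8]{h} for (i) and \cite[Thms.~3.3.1 and 3.3.3]{la} for (ii).

\begin{lemma}
\label{bert}
Let $f : Y \to \P^N$ be a morphism from a smooth irreducible projective variety and let $L \subseteq \P^N$ be a linear subspace.
\begin{itemize}
\item[(i)] If $L$ is general, the scheme $f^{-1}(L)$ is smooth or empty.
\item[(ii)] If $\codim L < \dim f(Y)$, then $f^{-1}(L)$ is irreducible for general $L$ and connected for every $L$.
\end{itemize}
\end{lemma}

The third one is the lower bound for the degree of a variety \cite[Cor.~18.12]{ha}.

\begin{lemma}
\label{deg}
An irreducible projective variety $Y \subseteq \P^N$ satisfies $\deg Y \ge 1+\codim_{\langle Y \rangle} Y$.
\end{lemma}

\section{Generalities on sections with a zero}
\label{gen}

Let $M$ be the kernel of the evaluation map $V \otimes \O_X \to \E$. It is a vector bundle, of positive rank since $\E$ is not trivial, and its fiber $M(x) \subset V$ consists of the sections vanishing at $x$. Hence
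$$I:=\P(M)=\{(x,[\sigma]) \in X \times \P(V) : \sigma(x)=0\}$$
is a smooth irreducible projective variety of dimension $n-r+\dim \P(V)$. Let $p : I \to X$ and $f : I \to \P(V)$ be the projections and set
$$\Delta=f(I)=\bigcup_{x \in X} \P(M(x)), \qquad \delta=\codim_{\P(V)} \Delta.$$
Let $1 \le j \le r$ and suppose that $\varphi : \O_X^{\oplus (r+1-j)} \to \E$ is given by linearly independent elements of $V$. They span an $(r-j)$-dimensional linear space $L_\varphi \subset \P(V)$, and $\varphi$ drops rank at $x$ exactly when some $[\sigma] \in L_\varphi$ vanishes at $x$. Thus, as sets,
\begin{equation}
\label{im}
D_{r-j}(\varphi)=p(f^{-1}(L_\varphi)).
\end{equation}
As $\dim V>r$, this applies to a general $\varphi$, and then $L_\varphi$ is a general linear space of dimension $r-j$.

Both the nonvanishing of the Chern classes and the number $s$ can be seen on $\Delta$.

\begin{lemma}
\label{dict}
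We have:
\begin{itemize}
\item[(i)] For $j \ge 1$, $c_j(\E) \ne 0$ if and only if $\delta \le r-j$.
\item[(ii)] $\langle \Delta \rangle$ has codimension $s$ in $\P(V)$.
\end{itemize}
In particular $s \le \delta \le r-k$.
\end{lemma}
\begin{proof}
If $j>r$, both conditions in (i) fail. If $j \le r$, Lemma \ref{chern}(ii) and \eqref{im} show that $c_j(\E) \ne 0$ if and only if a general $\P^{r-j}$ meets $\Delta$, that is, if and only if $\delta \le r-j$. As for (ii), the exact sequence
$$0 \to H^0(\E^*) \to V^* \to H^0(M^*)$$
identifies $H^0(\E^*)$ with the space of linear forms vanishing on every $M(x)$, that is, on $\Delta$.
\end{proof}

To deal with V-bigness we use the standard remark that a tangent space to a projective variety contains every linear subspace of the variety through the point of tangency. For a different proof of the next lemma, valid for nef bundles, see \cite[Prop.~4.3]{blv}.

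\begin{lemma}
\label{big}
If $\B_+(\E) \ne X$, then $c_j(\E) \ne 0$ for $1 \le j \le \min\{r,n\}$.
\end{lemma}
\begin{proof}
Since $S^{mq}\E$ is a quotient of $S^m(S^q\E)$, Definition \ref{b+def} gives integers $a,b>0$ such that $(S^a\E)(-bA)$ is generated by global sections on a nonempty open set $U \subseteq X$. As $I$ is irreducible, we can pick $(x,[\sigma]) \in I$ such that $x \in U$ and $[\sigma]$ is a smooth point of $\Delta$.

Suppose that $c_j(\E)=0$, so that $\delta>r-j \ge 0$ by Lemma \ref{dict}(i). Each component of the fiber $f^{-1}([\sigma]) \cong Z(\sigma)$ has dimension at least
$$\dim I-\dim \Delta=n-r+\delta>n-j \ge 0,$$
so there is an integral projective curve $C$ with $x \in C \subseteq Z(\sigma)$. Since $\delta>0$, some nonzero $\lambda \in V^*$ vanishes on the embedded tangent space to $\Delta$ at $[\sigma]$. For each $y \in C$ we have $[\sigma] \in \P(M(y)) \subseteq \Delta$, hence $\lambda$ vanishes on $M(y)$. Therefore $\lambda$ induces a surjection $\E_{|C} \to \O_C$, and so a surjection $(S^a\E)(-bA) \to \O_C(-bA)$. As $x \in U$, the line bundle $\O_C(-bA)$ has a nonzero section. This is impossible, its degree being negative.
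\end{proof}

\section{Connectedness of degeneracy loci}
\label{conn}

We begin by passing from general morphisms to admissible ones. The usual semicontinuity argument along a pencil is enough for this, and it takes the place of \cite[Prop.~6.1]{blv}.

\begin{lemma}
\label{spec}
If $\gamma(D_{r-k}(\psi)) \ge e$ for general $\psi : \O_X^{\oplus (r+1-k)} \to \E$, then $\gamma(D_{r-k}(\varphi)) \ge e$ for every admissible $\varphi$.
\end{lemma}
\begin{proof}
Fix a general $\psi$ and set $\varphi_t=(1-t)\varphi+t\psi$, so that $\gamma(D_{r-k}(\varphi_t)) \ge e$ for all but finitely many $t \in \A^1$. Consider, with its reduced structure, the degeneracy locus
$$Y=\{(x,t) \in X \times \A^1 : \rk \varphi_t(x) \le r-k\}.$$
By Lemma \ref{chern}(i) its irreducible components have dimension at least $n+1-k$, hence none of them lies over $t=0$. So $Y$ is flat over a neighborhood of $0$ \cite[Prop.~III.9.7]{h}. The fiber $Y_0$ is a closed subscheme of the reduced scheme $D_{r-k}(\varphi)$ with the same support, hence the two coincide. By semicontinuity \cite[Thm.~III.12.8]{h} we get, for general $t$,
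\[
\gamma(D_{r-k}(\varphi))=h^0(\O_{Y_0}) \ge h^0(\O_{Y_t}) \ge \gamma(Y_t)=\gamma(D_{r-k}(\varphi_t)) \ge e. \qedhere
\]
\end{proof}

Theorem \ref{main} will be a formal consequence of the following alternative.

\begin{prop}
\label{dich}
For morphisms $\varphi : \O_X^{\oplus (r+1-k)} \to \E$ we have:
\begin{itemize}
\item[(a)] If $c_{k+1}(\E) \ne 0$, then $D_{r-k}(\varphi)$ is irreducible for general $\varphi$ and connected for every $\varphi$.
\item[(b)] If $c_{k+1}(\E)=0$, then $D_{r-k}(\varphi)$ is smooth for general $\varphi$ and, for every admissible $\varphi$,
$$\gamma(D_{r-k}(\varphi)) \ge \deg \Delta \ge r+1-k-s.$$
\end{itemize}
\end{prop}
\begin{proof}
Let $\sigma_0, \ldots, \sigma_{r-k} \in V$ be the sections defining $\varphi$.

(a) If they are linearly dependent, then $D_{r-k}(\varphi)=X$. Otherwise $\dim L_\varphi=r-k>\delta$ by Lemma \ref{dict}(i), that is, $\codim L_\varphi<\dim \Delta$. We conclude by Lemma \ref{bert}(ii) and \eqref{im}.

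(b) Now Lemma \ref{dict} gives $\delta=r-k$ and $\codim_{\langle \Delta \rangle} \Delta=r-k-s$, whence $\deg \Delta \ge r+1-k-s$ by Lemma \ref{deg}. For the remaining assertions we can assume, by Lemma \ref{spec}, that $\varphi$ is general. Then $L_\varphi \cap \Delta$ consists of $\deg \Delta$ points. The scheme $f^{-1}(L_\varphi)$ maps onto this finite set, so it has at least $\deg \Delta$ connected components, and it is smooth by Lemma \ref{bert}(i). It is therefore enough to check that $p$ maps it isomorphically onto $D_{r-k}(\varphi)$.

By \eqref{im}, this can be done near a point $x \in D_{r-k}(\varphi)$. The linear space $\P(\Ker \varphi(x))=L_\varphi \cap \P(M(x))$ lies in the finite set $L_\varphi \cap \Delta$, so it is a point and $\rk \varphi(x)=r-k$. After reordering the $\sigma_i$, we can choose a frame $\sigma_1, \ldots, \sigma_{r-k}, e_1, \ldots, e_k$ of $\E$ near $x$ and write
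$$\sigma_0=\sum_{i=1}^{r-k} a_i\sigma_i+\sum_{j=1}^k b_je_j.$$
The ideal of $D_{r-k}(\varphi)$ is then $(b_1, \ldots, b_k)$. On the other hand $f^{-1}(L_\varphi) \subset X \times L_\varphi$ is defined by $\sum_{i=0}^{r-k} t_i\sigma_i=0$, that is, by
$$t_i=-t_0a_i \quad (1 \le i \le r-k), \qquad t_0b_j=0 \quad (1 \le j \le k).$$
These equations force $t_0 \ne 0$. Setting $t_0=1$, we see that they define the graph of $(-a_1, \ldots, -a_{r-k})$ over $D_{r-k}(\varphi)$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The inequality $r \ge k+s$ is in Lemma \ref{dict}. A general $\varphi$ is admissible by Lemma \ref{chern}(ii), so (iii) implies (i) by Proposition \ref{dich}(a). By Proposition \ref{dich}(b), (i) implies (ii) for connected components, and a fortiori for irreducible ones.

Suppose that $r+1-k-s \ge 2$. Then (i) implies (iii) by Proposition \ref{dich}(b). Also, either version of (ii) makes $D_{r-k}(\varphi)$ reducible for general $\varphi$, and so implies (i) by Proposition \ref{dich}(a). This gives the equivalence.

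Finally, $c_{k+1}(\E) \ne 0$ in case (iv) by Lemma \ref{big}, and in case (v) by the smoothness assertion of Proposition \ref{dich}(b). In both cases $D_{r-k}(\varphi)$ is connected by Proposition \ref{dich}(a).
\end{proof}

Observe that, by Proposition \ref{dich}(a), a single disconnected locus $D_{r-k}(\varphi)$, admissible or not, already forces $c_{k+1}(\E)=0$.

\section{Some examples}
\label{exa}

The bound in Theorem \ref{main}(ii) is attained for all $k \ge 1$, $s \ge 0$ and $r \ge k+s$.

\begin{example}
Set $m=r+1-k-s$ and, on $X=\P^1 \times \P^{k-1}$, take
$$\E=\O_X(1,0)^{\oplus m} \oplus \O_X(0,1)^{\oplus (k-1)} \oplus \O_X^{\oplus s}.$$
This bundle has rank $r$, with $h^0(\E^*)=s$, $\deg c_k(\E)=m$ and $c_{k+1}(\E)=0$. Hence $D_{r-k}(\varphi)$ consists of exactly $m$ points for every admissible $\varphi$. For $m=1$ we also see that (i) does not imply (iii) when $r=k+s$.
\end{example}

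Reducedness, which was used only in Lemma \ref{spec}, cannot be omitted.

\begin{example}
Let $X=\P^1$, $k=1$ and $\E=\O_{\P^1}(1)^{\oplus r}$ with $r \ge 2$. If $\varphi$ is the identity matrix times a nonzero linear form, then $D_{r-1}(\varphi)$ is a single point of multiplicity $r$, although $c_2(\E)=0$ and $r+1-k-s=r$.
\end{example}

When irreducible components are counted, it matters that (ii) refers to all admissible morphisms.

\begin{example}
Let $X=\P^2$, $k=1$ and $\E=\O_{\P^2}(1)^{\oplus 2}$. A diagonal matrix whose diagonal entries are independent linear forms is admissible. Its degeneracy locus is a pair of lines, so it has $r+1-k-s=2$ irreducible components, while $c_2(\E) \ne 0$.
\end{example}

\begin{thebibliography}{BKKMSU}

\bibitem[BKKMSU]{bkkmsu} T.~Bauer, S.~J.~Kov\'acs, A.~K\"uronya, E.~C.~Mistretta, T.~Szemberg, S.~Urbinati. \emph{On positivity and base loci of vector bundles}. Eur. J. Math. \textbf{1} (2015), 229--249.

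\bibitem[BLV1]{blv} V.~Buttinelli, A.~F.~Lopez, R.~Vacca. \emph{On the connectedness of some degeneracy loci and of Ulrich subvarieties}. Preprint 2025, arXiv:2512.00228.

\bibitem[BLV2]{blv2} V.~Buttinelli, A.~F.~Lopez, R.~Vacca. \emph{Ulrich bundles with $c_2(\E)^2=0$ and connectedness of Ulrich subvarieties}. Preprint 2026, arXiv:2604.22978.

\bibitem[D]{d} O.~Debarre. \emph{Th\'eor\`emes de connexit\'e pour les produits d'espaces projectifs et les grassmanniennes}. Amer. J. Math. \textbf{118} (1996), 1347--1367; arXiv:alg-geom/9503020.

\bibitem[EH]{eh} D.~Eisenbud, J.~Harris. \emph{3264 and all that: a second course in algebraic geometry}. Cambridge University Press, 2016.

\bibitem[F]{fu} W.~Fulton. \emph{Intersection theory}. Second edition, Springer, 1998.

\bibitem[FL]{fl} W.~Fulton, R.~Lazarsfeld. \emph{On the connectedness of degeneracy loci and special divisors}. Acta Math. \textbf{146} (1981), 271--283.

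\bibitem[GKZ]{gkz} I.~M.~Gelfand, M.~M.~Kapranov, A.~V.~Zelevinsky. \emph{Discriminants, resultants, and multidimensional determinants}. Birkh\"auser, 1994.

\bibitem[Harr]{ha} J.~Harris. \emph{Algebraic geometry: a first course}. Graduate Texts in Mathematics \textbf{133}, Springer, 1992.

\bibitem[Hart]{h} R.~Hartshorne. \emph{Algebraic geometry}. Graduate Texts in Mathematics \textbf{52}, Springer, 1977.

\bibitem[L]{la} R.~Lazarsfeld. \emph{Positivity in algebraic geometry I}. Springer, 2004.

\bibitem[T]{te} E.~Tevelev. \emph{Projectively dual varieties}. arXiv:math/0112028.

\end{thebibliography}

\end{document}
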